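# Second-order soft-edge asymptotics of the β-Jacobi ensemble, for all β and uniformly in the parameters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $\beta>0$ and put $\theta=\beta/2$, $\kappa=2/\beta$. For real $n_1,n_2>n-1$, the ensemble $J(n,n_1,n_2)$ is the law on $1>\lambda_1>\dots>\lambda_n>0$ with density proportional to
$$\prod_i\lambda_i^{\theta(n_1-n+1)-1}(1-\lambda_i)^{\theta(n_2-n+1)-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .$$
We study the upper edge. The lower edge follows by exchanging $n_1$ and $n_2$.

Let $\Lambda_1<\Lambda_2<\cdots$ be the eigenvalues of the stochastic Airy operator $\mathcal H_\beta=-\partial_x^2+x+\frac2{\sqrt\beta}\mathcal B'$ of [RRV], where $\mathcal B$ is a Brownian motion. Put $F_k(t)=\mathbb P(-\Lambda_k\le t)$ and $F_0=0$. Thus $F_1$ is the Tracy–Widom$(\beta)$ distribution function.

### Previous results

* Holcomb and Moreno Flores [HM] proved that if $n_1\ge n\to\infty$ and $\liminf n_2/n>1$, then an affine rescaling of $(\lambda_1,\dots,\lambda_k)$ converges in law to $(-\Lambda_1,\dots,-\Lambda_k)$. They give no rate, and leave open the case $n_2-n\to\infty$, $n_2/n\to1$.
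* Li, Valkó and Xu [LVX] closed the corresponding gap for the Laguerre ensemble. Their limit theorem also has no rate. It uses the hard-to-soft transition of [DLV].
* For $\beta=1,2$ and proportional parameters, Johnstone [J] proved the rate $O(n^{-2/3})$ for the largest Jacobi eigenvalue.
* For the Gaussian and Laguerre ensembles with $\beta=1,2,4$, Bornemann [B] found expansions whose terms are polynomial combinations of derivatives of the limit law. See [LMZ, DGLM] for further work at $\beta=2$.
* For even $\beta$ there are results on the one-point density [FT, FRS]. On the evidence of $\beta=6$, [FRS] suggests that Bornemann's structure extends to the classical β-ensembles.
* For general $\beta$, Kwak [K] couples the Gaussian tridiagonal model to $\mathcal H_\beta$ with Hilbert–Schmidt resolvent error of order $n^{-1/6}$.

To my knowledge, for general $\beta$ neither the optimal rate for the distribution functions nor their first correction was known, even for the Gaussian ensemble. We obtain both, uniformly over the whole soft-edge range of the Jacobi parameters.

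### New results

Put
$$d=n_2-n,\quad N=\min(n,d),\quad \delta=\tfrac12-\tfrac1\beta,\quad p=n+\delta,\quad q=n_1+\delta .$$
For large $N$ define
$$y_0=\frac{d^2}{\big(\sqrt{(p+d)(q+d)}+\sqrt{pq}\big)^2},\quad r_0=\sqrt{\frac{qy_0}p},\quad \ell=\Big(\frac{r_0(r_0+y_0)(r_0+1)}p\Big)^{1/3}.$$
As in [J], we rescale on the logit scale:
$$\mu=\log\frac{1-y_0}{y_0},\qquad \sigma=\frac1{p\ell},\qquad Z_k=\frac1\sigma\Big(\log\frac{\lambda_k}{1-\lambda_k}-\mu\Big).$$
Finally let $\rho_1=\ell/r_0$, $\rho_2=\ell/(r_0+y_0)$, $\rho_3=\ell/(r_0+1)$, and
$$A=\frac{\rho_1^2+\rho_2^2+\rho_3^2+6\rho_1\rho_3-4\rho_2(\rho_1+\rho_3)}{20},\quad S=\sum_i\rho_i^2-\frac14\Big(\sum_i\rho_i\Big)^2,\quad B=-\frac S{5\beta}.$$
We will see that $A=O(N^{-2/3})$ and $S\asymp N^{-2/3}$.

**Theorem 1.** For every $\beta>0$ and $k\ge1$, the function $F_k$ is smooth, and there is $C=C(\beta,k)$ such that for all $n,n_1,n_2$ with $N\ge C$,
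$$\sup_{t\in\mathbb R}\Big|\mathbb P(Z_k\le t)-F_k(t)-A\,t^2F_k'(t)-B\,F_k''(t)\Big|\le\frac{C(\log N)^C}{N}.\tag{1}$$

**Corollary 2 (optimal rate).** For large $N$, $\sup_t|\mathbb P(Z_k\le t)-F_k(t)|\asymp N^{-2/3}$, with constants depending only on $\beta,k$. No increasing affine transformation of $Z_k$ improves this order.

The uniformity lets us pass to the other classical ensembles. The Laguerre ensemble has weight $x^{\theta(n'-n+1)-1}e^{-\theta x}$; for it, put $q=n'+\delta$ and $\tau=\sqrt{p/q}$. The Gaussian ensemble has weight $e^{-\beta x^2/4}$. The process $\mathrm{Bessel}_{\beta,d}$ is the limit of $n$ times the Laguerre points when $n'-n=d$ is fixed [RR].

**Corollary 3.** The bound (1) holds in each of the following cases. Here $x_k$ is the $k$-th point from the edge and $\sigma=\rho_2(\rho_1-\rho_3)$.

| Ensemble | $Z_k$ | $N$ | $\rho_1^3$ | $(\rho_2,\rho_3)/\rho_1$ |
|---|---|---|---|---|
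| Laguerre, upper edge | $\frac1\sigma\log\frac{x_k}{(\sqrt q+\sqrt p)^2}$ | $n$ | $\frac{(1+\tau)^2}p$ | $(\frac1{1+\tau},\frac1{1+\tau})$ |
| Laguerre, lower edge | $\frac1\sigma\log\frac{(\sqrt q-\sqrt p)^2}{x_k}$ | $\min(n,n'-n)$ | $\frac1{p(1-\tau)}$ | $(1,1-\tau)$ |
| Gaussian | $p^{1/6}(x_k-2\sqrt p)$ | $n$ | $\frac1p$ | $(1,1)$ |
| $\mathrm{Bessel}_{\beta,d}$ | $\frac1\sigma\log\frac{d^2}{4x_k}$ | $d$ | $\frac2d$ | $(1,0)$ |

In the Gaussian case the correction is $p^{-2/3}\big(\frac{t^2}{20}F_k'-\frac3{20\beta}F_k''\big)$. At $\beta=2$ this agrees with Bornemann's formula.

We also settle the case left open in [HM].

**Theorem 4.** If $n_1\ge n$, $n\to\infty$ and $n_2-n\to\infty$, at arbitrary speeds, then $(Z_1,\dots,Z_k)\Rightarrow(-\Lambda_1,\dots,-\Lambda_k)$.

### Method

Bloemendal and Virág [BV] showed that the *limiting* law of a spiked ensemble solves a linear PDE in the threshold and the spike. We use an exact equation of this kind at *finite* $n$. It comes from an integration by parts in a Selberg-type integral, of the kind that produces quantum Painlevé equations [Na, Ru]. We then build an approximate solution from the Bloemendal–Virág solution and compare the two along a diffusion.

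Constants $c,C$ depend only on $\beta,k$ and on the order of any derivative or moment involved. We always take $N$ large. Letters introduced inside a proof are local to it.

## 2. An exact equation at finite $n$

Let $(u_1,\dots,u_n)$ be Dirichlet$(\theta,\dots,\theta)$, independent of the $\lambda_i$, and put $M=\sum u_i\lambda_i$. For $\lambda\in(0,1)$ and $z<1$ define
$$U(\lambda,z)=\mathbb E\Big[\mathbf 1_{\{\lambda_k\le\lambda\}}\,(1-z)^{\theta n_1}(1-zM)^{-\theta(n_1+n_2)}\Big].\tag{2}$$
In particular $U(\lambda,0)=\mathbb P(\lambda_k\le\lambda)$.

**Proposition 5.**

(i) The weight multiplying the indicator in (2) has mean $1$. Hence $0\le U\le1$.

(ii) $U$ is $C^{1,2}$ and
$$\lambda(1-\lambda)U_\lambda+\kappa z(1-z)(1-\lambda z)U_{zz}+\big[(n_1-\kappa)z(1-\lambda z)+(n-(n_1+n_2)\lambda z)(1-z)\big]U_z=0.\tag{3}$$

(iii) As $z\uparrow1$, $U(\lambda,z)\to\mathbb P(\lambda'_{k-1}\le\lambda)$ locally uniformly in $\lambda$, where $\lambda'\sim J(n-1,n_1-1,n_2)$. For $k=1$ the limit is $0$.

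*Proof.* Write $\mathsf a=\theta n$, $\mathsf b=\theta n_1$, $\mathsf c=\theta(n_1+n_2)$, and let $f$ be the Jacobi density. The Dirichlet moment formula gives
$$\Pi:=\prod_i(1-z\lambda_i)^{-\theta}=\mathbb E_u(1-zM)^{-\mathsf a}.$$
Let $\Psi=\mathbb E[\mathbf 1_{\{\lambda_k\le\lambda\}}\Pi]$ and $G=(1-z)^{-\mathsf b}U$. Their $\lambda$-derivatives are integrals over the slice $\lambda_k=\lambda$. The functions and these derivatives are jointly continuous, and analytic in $z\in\mathbb C\setminus[1,\infty)$. So it suffices to prove (i) and (3) for small $z$.

Put $v(s)=s(1-s)/(1-zs)$ and $t_i=\lambda_i/(1-z\lambda_i)$. Then
$$\frac{v(\lambda_i)}{\lambda_i}=1-(1-z)t_i,\qquad \frac{v(\lambda_i)}{1-\lambda_i}=t_i,\qquad v(\lambda_i)\,\partial_i\log\Pi=\theta zt_i\big(1-(1-z)t_i\big),$$
$$\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}=1-(1-z)(t_i+t_j)-z(1-z)t_it_j .$$
For $i=j$ the last formula gives $v'(\lambda_i)$. Also $\Pi_z=\theta\Pi\sum t_i$ and $\Pi_{zz}=\theta\Pi\big(\sum t_i^2+\theta(\sum t_i)^2\big)$. Summing these contributions yields
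$$-\frac\theta f\sum_i\partial_i\big(v(\lambda_i)\Pi f\big)=z(1-z)\Pi_{zz}+(\mathsf c-(\mathsf a+\mathsf b+1)z)\Pi_z-\mathsf{ab}\,\Pi=:\mathcal K\Pi .$$
Integrate against $f$ over $\{\lambda_k\le\lambda\}$. The function $v(\lambda_i)f$ vanishes when $\lambda_i$ reaches $0$, $1$ or another point. So the only boundary term comes from $\lambda_k=\lambda$, and
$$-\theta\lambda(1-\lambda)\Psi_\lambda=(1-\lambda z)\mathcal K\Psi.\tag{4}$$

Let $\psi_j,g_j,e_j,h_j$ be the Taylor coefficients in $z$ of $\Psi$, $G$, $\mathcal K\Psi$ and $H:=(1-z)G_z-\mathsf bG$. Then $g_j=\psi_j(\mathsf c)_j/(\mathsf a)_j$, and
$$e_j=(j+1)(j+\mathsf c)\psi_{j+1}-(j+\mathsf a)(j+\mathsf b)\psi_j,\qquad h_j=(j+1)g_{j+1}-(j+\mathsf b)g_j .$$
Multiplying the $j$-th coefficient of (4) by $(\mathsf c)_j/(\mathsf a)_j$ gives
$$-\theta\lambda(1-\lambda)\partial_\lambda g_j=(j+\mathsf a)h_j-\lambda(j-1+\mathsf c)h_{j-1}.$$
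Equivalently,
$$-\theta\lambda(1-\lambda)G_\lambda=z(1-\lambda z)H_z+(\mathsf a-\mathsf c\lambda z)H .$$
Since $H=(1-z)^{1-\mathsf b}U_z$, this is (3). Without the indicator there is no boundary term, so all $e_j$ and $h_j$ vanish. The mean of the weight is therefore constant in $z$, which proves (i).

For (iii), consider the law of $(\lambda_i,u_i)_i$ tilted by the weight. Put $\eta=1-z$, $\alpha=\theta(n_1-n+1)$ and $\alpha'=\theta(n_2-n+1)$. Substitute $1-\lambda_1=\eta s_1$ and $u_i=\eta s_i/(1-\lambda_i)$ for $i\ge2$. Then
$$1-zM=\eta\big(1+z(u_1s_1+s_2+\dots+s_n)\big).$$
The powers of $\eta$ cancel, because $\mathsf b-\mathsf c+\alpha'+\theta(n-1)=0$. Let $I_n(\alpha,\alpha')$ be the integral of the unnormalized Jacobi density over $[0,1]^n$. As $\eta\to0$, the density of $(s,\lambda_2,\dots,\lambda_n)$ converges a.e. to
$$\frac{n!\,\Gamma(\theta n)}{I_n(\alpha,\alpha')\Gamma(\theta)^n}\cdot\frac{s_1^{\alpha'-1}\prod_{i\ge2}s_i^{\theta-1}}{(1+\sum s_i)^{\mathsf c}}\prod_{i\ge2}\lambda_i^{\alpha-1}(1-\lambda_i)^{\alpha'+\theta-1}\prod_{2\le i<j}|\lambda_i-\lambda_j|^\beta .$$
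The $s$-integral equals $\Gamma(\alpha')\Gamma(\theta)^{n-1}\Gamma(\mathsf b)/\Gamma(\mathsf c)$. Selberg's formula gives
$$\frac{I_n(\alpha,\alpha')}{I_{n-1}(\alpha,\alpha'+\theta)}=\frac{n\,\Gamma(\theta n)\Gamma(\alpha')\Gamma(\mathsf b)}{\Gamma(\theta)\Gamma(\mathsf c)}.$$
So the limit has mass one, and by Scheffé's lemma the convergence holds in total variation. Hence $\lambda_1\to1$, and the law of $(\lambda_2,\dots,\lambda_n)$ tends to $J(n-1,n_1-1,n_2)$. ∎

## 3. The limiting function

Consider $d\psi=\psi'dx$, $d\psi'=\psi\,(x\,dx+\sqrt{2\kappa}\,d\mathcal B)$. Write $(\psi,\psi')=\mathcal R(\sin\varphi,\cos\varphi)$ with $\varphi$ continuous. Then
$$d\varphi=(\cos^2\varphi-x\sin^2\varphi)\,dx-\sqrt{2\kappa}\sin^2\varphi\circ d\mathcal B,$$
and $\varphi$ crosses multiples of $\pi$ only upwards. In the coordinate $W=\cot\varphi$ the space-time generator is
$$L=\partial_x+(x-W^2)\partial_W+\kappa\partial_W^2 .$$
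Let $F(x,\varphi)$ be the probability that the diffusion started from $\varphi$ at time $x$ stays below $k\pi$ forever. By [RRV, Theorem 1.2], $F_k(x)$ is the probability that $W$, started from $+\infty$ at time $x$, explodes fewer than $k$ times. Hence
$$F(x,0)=F_k(x),\qquad F(x,\pi)=F_{k-1}(x).\tag{5}$$

**Lemma 6.**

(i) $F$ is smooth on $\mathbb R^2$ and $LF=0$. Each derivative in $(x,\varphi)$ is $O((1+|x|)^C)$.

(ii) For $x\ge0$ and $\varphi\in[0,\pi/2]$, the function $1-F$ and each of its derivatives are $O(e^{-c\sqrt x})$.

(iii) For every $K$, $F_k(-t)=O_K(e^{-Kt^2})$ as $t\to\infty$. All derivatives of $F_k$ decay faster than any power at $\pm\infty$.

*Proof.* (i) Put $\tau=1/(2+|x|)$, start with $\mathcal R_x=1$, and let $G=\varphi_{x+\tau}$. The Markov property gives $F(x,\varphi)=\mathbb EF(x+\tau,G)$.

On $[x,x+\tau]$ the drift and its $\varphi$-derivatives are $O(1/\tau)$. The Burkholder and Gronwall inequalities therefore bound, uniformly in $(x,\varphi)$, all moments of $\sup\mathcal R^{\pm1}$ and all Malliavin–Sobolev norms of $G-\varphi$ and its $\varphi$-derivatives. The linear flow preserves area, so the Jacobian of the angular flow is $\mathcal R^{-2}$. Thus the Malliavin variance is
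$$\|DG\|^2=2\kappa\,\mathcal R_{x+\tau}^{-4}\int_x^{x+\tau}\psi^4 .$$

Let $\Xi$ be the $\frac13$-Hölder constant of $\psi'$ on this interval. Its moments are polynomially bounded in $x$. For $s\le s_0:=\min(\tau,(c/\Xi)^3)$ we have
$$|\psi(x+s)-\sin\varphi-s\cos\varphi|\le cs_0 .$$
If $c$ is small, the normalized $L^4[0,s_0]$ norm of $\sin\varphi+s\cos\varphi$ is at least $2cs_0$. So $\int\psi^4\ge c^4s_0^5$, and all moments of $\|DG\|^{-1}$ are polynomially bounded in $x$.

Malliavin integration by parts [Nu, Proposition 2.1.4] writes $\mathbb E[g^{(i)}(G)Y]$ as $\mathbb E[g(G)H_i]$. Here $\mathbb E|H_i|$ is polynomially bounded in the quantities above and the Sobolev norms of $Y$. With the chain rule, this gives
$$|\partial_\varphi^j\,\mathbb Eg(G)|\le C(1+|x|)^C\|g\|_\infty$$
for smooth $g$. Since $G$ has a density, mollification extends the bound to bounded Borel $g$. Hence $F(x,\cdot)$ is smooth with the stated bounds. Kolmogorov's backward equation now gives $LF=0$, and this equation controls the $x$-derivatives.

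(ii) Fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For large $x$ and a suitable $C$, the function
$$e^{-\sqrt x/2}e^{-W}\chi(W)+C\int_x^\infty e^{-\sqrt s/2}ds$$
is $L$-superharmonic on $W\ge-\sqrt x/2$, because the drift exceeds $\kappa$ on $[-\sqrt x/2,0]$. It is at least $1$ on the curve $W=-\sqrt x/2$. From $W\ge0$, the diffusion therefore reaches this curve with probability $O(e^{-\sqrt x/4})$. This bounds $1-F$. For the derivatives, use (i) and the inequality $\|f\|_{C^j}^2\le C\|f\|_\infty\|f\|_{C^{2j}}$ on $[x,x+1]\times[0,\pi/2]$.

(iii) Take normalized $f_1,\dots,f_k\in C_c^\infty(0,\infty)$ with disjoint supports. By min–max, $\Lambda_k\le\max_i\langle f_i,\mathcal H_\beta f_i\rangle$. These variables are Gaussian with variances $\frac4\beta\int f_i^4$, which can be made arbitrarily small. This gives the tail bound. The decay of the derivatives follows by interpolation and (ii). ∎

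The fields $\partial_W$, $W\partial_W$ and $W^2\partial_W$ are trigonometric polynomials times $\partial_\varphi$. Consequently,
$$\text{any product of }\partial_x,\ \partial_W,\ W\partial_W,\ W^2\partial_W\text{ applied to }F\text{ is }O((1+|x|)^C).\tag{6}$$

## 4. An approximate solution

### 4.1 Parameters

Put $\varepsilon=\rho_1>\rho_2>\rho_3$ and $m=p+q+d$. The definitions give
$$\varepsilon^3=\frac1p\Big(1+\frac1{r_0}\Big)\Big(1+\frac{y_0}{r_0}\Big),\qquad \frac1{r_0}=\frac pd\Big(1+\sqrt{(1+\tfrac dp)(1+\tfrac dq)}\Big),\qquad \frac{y_0}{r_0}=\sqrt{\frac{py_0}q}.\tag{7}$$
Since $q\ge p/2$ and $y_0<1$, we get $\varepsilon^3\asymp1/p+1/d\asymp1/N$.

Let $R(r,y)=r(r+y)(r+1)$, $R_0=R(r_0,y_0)=p\ell^3$, and
$$Q(r,y)=pr^2-(d-my)r+qy .$$
The equations $Q=Q_r=0$ say that $qy=pr^2$ and $d-my=2pr$. Their unique positive solution is $(r_0,y_0)$. It follows that
$$Q=p(r-r_0)^2-(y_0-y)(mr+q),$$
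$$y_0(1-y_0)\,m=p(r_0^2+2r_0y_0+y_0),\qquad y_0(1-y_0)(mr_0+q)=pR_0 .$$
We also have $\rho_1\rho_2\rho_3=1/p$, and hence
$$\sigma=\rho_2(\rho_1-\rho_3),\qquad \sigma y_0=\rho_3(\rho_1-\rho_2),\qquad\sigma(1-y_0)=\rho_1(\rho_2-\rho_3).$$
These identities give
$$\omega:=\frac{\ell m}{mr_0+q}=\rho_1-\rho_2+\rho_3,\qquad \gamma:=\sigma(2y_0-1)=2\rho_1\rho_3-\rho_2(\rho_1+\rho_3),$$
$$\nu:=\frac{\sigma y_0(1-y_0)}{r_0+y_0}=(\rho_1-\rho_2)(\rho_2-\rho_3),\qquad 20A=2\gamma+\omega^2 .$$

### 4.2 Coordinates

In (3) substitute
$$\log\frac\lambda{1-\lambda}=\mu+\sigma x,\qquad y=1-\lambda,\qquad r=\frac1z-1=r_0+\ell w .$$
Then $z=0$ corresponds to $w=+\infty$, and $z=1$ to $w=-1/\varepsilon$. Put
$$X(x)=\frac{y_0-y}{\sigma y_0(1-y_0)}=\frac y{y_0}\cdot\frac{e^{\sigma x}-1}\sigma,\qquad \mathcal D_a=a\,\partial_w^2+\tfrac12a_w\partial_w .\tag{8}$$
In the variable $r$, the spatial part of (3) is
$$\kappa\big(R\,\partial_r^2+\tfrac12R_r\partial_r\big)+\big(-Q+\tfrac12(r^2+2yr+y)\big)\partial_r .$$
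Multiplying by $\sigma$, we get $\mathcal LU=0$, where $\mathcal L=\partial_x+\kappa\mathcal D_a+b\,\partial_w$ and
$$a=\frac R{R_0}=(1+\rho_1w)(1+\rho_3w)(1+\rho_2w-\nu X),\qquad b=X(1+\omega w)-w^2+b_0,\tag{9}$$
$$2b_0=\frac\sigma\ell(r^2+2yr+y)=\omega+2\rho_1\rho_3w+\rho_1\rho_2\rho_3w^2-\nu X(\rho_1+\rho_3+2\rho_1\rho_3w).$$

Let $T=\log^4(1/\varepsilon)$. For the rest of this section assume $|x|\le2T$. The symbol $\approx$ means equality up to $O(\varepsilon^3T^C)$. Diffusion coefficients are polynomials of degree at most $4$ in the space variable, and drifts have degree at most $2$. For these, $\approx$ is meant coefficientwise.

Since $X\approx x+\gamma x^2/2$,
$$a\approx\prod_{i=1}^3(1+\rho_iw)-\nu x,\qquad b\approx x-w^2+\omega\big(xw+\tfrac12\big)+\tfrac\gamma2x^2+\rho_1\rho_3w .$$
To remove the terms of order $\varepsilon$, set
$$g=\frac{\rho_1+\rho_2+\rho_3}4,\quad h=\frac\omega2-g,\quad v=\frac w{1+gw},\quad W=v-hx,\quad \xi=x+g .$$
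As $\varepsilon/4\le g\le3\varepsilon/4$, the variable $v$ is a smooth function of $z\in[0,1]$. With $\rho_0=0$ we have $\sum_{i=0}^3(\rho_i-g)=0$ and
$$S=\sum_{i=0}^3(\rho_i-g)^2\ge\varepsilon^2/2 .$$

Passing from $w$ to $v$ multiplies $a$ by $(1-gv)^4$ and $b$ by $(1-gv)^2$. This preserves the degree bounds. The diffusion coefficient becomes
$$\approx\prod_{i=0}^3\big(1+(\rho_i-g)v\big)-\nu x\approx1-\tfrac S2v^2-\nu x,$$
and the drift becomes
$$\approx x+\tfrac\omega2-v^2+2hxv+\big(h^2-\tfrac{\omega^2}4\big)xv^2+\tfrac\gamma2x^2+(\rho_1\rho_3-\omega g)v .$$
Passing to $(\xi,W)$ replaces $\partial_x$ by $\partial_\xi-h\partial_W$. With $L$ now acting in $(\xi,W)$, we obtain
$$\mathcal L\approx L-\kappa\big(\nu\xi+\tfrac S2W^2\big)\partial_W^2+\big(b_1\xi^2+b_2\xi W^2+b_3W\big)\partial_W,\tag{10}$$
where
$$b_1=h^2+\tfrac\gamma2,\qquad b_2=h^2-\tfrac{\omega^2}4,\qquad b_3=\rho_1\rho_3-\omega g-\tfrac{\kappa S}2 .$$

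The omitted terms are combinations of $W^j\partial_W$ ($j\le2$) and $\mathcal D_{W^j}$ ($j\le4$), with coefficients $O(\varepsilon^3T^C)$. The operator $\mathcal D_{W^{i+j}}$ is the symmetrized product of $W^i\partial_W$ and $W^j\partial_W$. So (6) controls the omitted terms uniformly in $W$.

### 4.3 The corrector

Regard $F$ as a function of $(\xi,W)$, with $\varphi\in(0,\pi)$. Put $A_1=3A-b_1$ and $A_2=(6B-b_3-A_1)/2$, and define
$$V=F+A\,\xi^2F_\xi+B\,(F_{\xi\xi}-WF_{WW})+A_1\,\xi WF_W+A_2F_W .$$
All four coefficients are $O(\varepsilon^2)$. Write $\Phi_j(t)=F_j(t)+At^2F_j'(t)+BF_j''(t)$.

**Lemma 7.** Uniformly for $|x|\le2T$ and $z\in[0,1]$,
$$\mathcal LV\approx0,\qquad V|_{z=0}\approx\Phi_k(x),\qquad V|_{z=1}\approx\Phi_{k-1}(x+\varepsilon).$$

*Proof.* Differentiating $LF=0$ gives
$$\begin{aligned}
L(F_W)&=2WF_W,\\
L(\xi WF_W)&=(W+\xi^2+\xi W^2)F_W+2\kappa\xi F_{WW},\\
L(\xi^2F_\xi)&=(2\xi W^2-3\xi^2)F_W-2\kappa\xi F_{WW},\\
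L(F_{\xi\xi}-WF_{WW})&=(\xi-5W^2)F_{WW}-6WF_W .
\end{aligned}$$
By (10) and (6),
$$\begin{aligned}\mathcal LV\approx{}&(b_1-3A+A_1)\,\xi^2F_W+(b_2+2A+A_1)\,\xi W^2F_W+(b_3-6B+A_1+2A_2)\,WF_W\\&-(5B+\tfrac{\kappa S}2)\,W^2F_{WW}+\big(B+\kappa(2A_1-2A-\nu)\big)\,\xi F_{WW}.\end{aligned}$$
The first four coefficients vanish by the definitions and because $5A=b_1-b_2$. The fifth equals
$$\tfrac\kappa{10}\big(2\omega^2-6\gamma-20h^2-S-10\nu\big).$$
Write $s=\rho_1+\rho_3$, $P=\rho_1\rho_3$ and $\rho=\rho_2$. Then
$$\omega=s-\rho,\quad \gamma=2P-\rho s,\quad h=\tfrac{s-3\rho}4,\quad S=\tfrac34s^2-\tfrac12s\rho+\tfrac34\rho^2-2P,\quad\nu=\rho s-P-\rho^2 .$$
Substitution shows that the fifth coefficient also vanishes.

For the boundary values use $u=1/W$, in which
$$L=\partial_\xi+(1-\xi u^2)\partial_u+\kappa(u^2\partial_u)^2 .$$
At $u=0\pm$ the equation gives $F_u=-F_\xi$ and $F_{uu}=F_{\xi\xi}$. By (5) and Taylor's formula, $F\approx F_j(\xi-u)$ when $u=O(\varepsilon)$. Here $j=k$ for $u>0$ and $j=k-1$ for $u<0$. The terms $F_W$, $WF_W$ and $WF_{WW}$ are $O(|u|T^C)$. Hence $V\approx\Phi_j(\xi-u)$.

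At $z=0$ we have $1/v=g$, so $u>0$ and $u\approx g$. At $z=1$ we have $1/v=g-\varepsilon$, so $u<0$ and $u\approx g-\varepsilon$. Since $\xi=x+g$, the claims follow. ∎

The shift by $\varepsilon$ at $z=1$ matches the change of parameters in Proposition 5(iii).

**Lemma 8.** Let primes refer to $(n-1,n_1-1,n_2)$. Then $\mu'=\mu-\sigma(\varepsilon+O(\varepsilon^4))$. The ratios $\sigma'/\sigma$ and $\rho_i'/\rho_i$ are $1+O(\varepsilon^3)$.

*Proof.* We have $Q'=Q-(r+1)(r+y)$. So for $|X|\le2\varepsilon$,
$$\begin{aligned}-\tfrac\sigma\ell Q'&=X(1+\omega w)-w^2+\varepsilon(1+\rho_3w)(1+\rho_2w-\nu X)\\&=-(1+O(\varepsilon^3))w^2+O(\varepsilon^2)\,w+X+\varepsilon+O(\varepsilon^4).\end{aligned}$$
By the intermediate value theorem, the discriminant vanishes at some $X=-\varepsilon+O(\varepsilon^4)$. There $x=-\varepsilon+O(\varepsilon^4)$, and the double root is $w=O(\varepsilon^2)$. By uniqueness this point is $(r_0',y_0')$, which gives the formula for $\mu'$. It also shows that $r_0'/r_0$ and $y_0'/y_0$ are $1+O(\varepsilon^3)$. The same holds for $p'/p$, and the remaining claims follow. ∎

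## 5. Proof of Theorem 1

Consider the diffusion in $z\in[0,1]$ with generator $\mathcal L$, stopped on hitting $z=1$. By (3), its noise coefficient is $\frac12$-Hölder and vanishes at $0$, and its drift is smooth and positive at $0$. By the Yamada–Watanabe theorem it is a well-defined strong Markov process. By Proposition 5, $U$ extends continuously to $z=1$ and is a bounded martingale along it.

In the coordinate $w$, the drift is $\hat b=b+\kappa a_w/2$.

**Lemma 9.** If $x\ge T$ and $w\ge0$, then $1-U\le\varepsilon^3$.

*Proof.* Put $\varrho=1+\varepsilon w=r/r_0$, $Y=y/y_0$ and $\varrho_-(x)=(1+\varepsilon\sqrt x/2)^{-1}$. We claim that
$$\hat b\ge\frac T2\cdot\frac a\varrho\qquad\text{for }x\ge T,\ \ \varrho_-(x)\le\varrho\le1.\tag{11}$$
In this region $a=R/R_0\le\varrho\max(\varrho,Y)$. Both $b_0$ and $a_w$ are nonnegative, and $1-Y=\varepsilon(\varepsilon-\omega)X$. So (9) gives
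$$\hat b\ge X(1+\omega w)-w^2=X\varrho+\varepsilon^{-2}(1-\varrho)(\varrho-Y).$$

If $\varrho\ge Y$, then $\hat b\ge X(T)\varrho\ge T\varrho/2$, because $X$ is increasing.

If $\varrho<Y$, use $Y-\varrho\le Y(1-\varrho)$, the bound $X\ge xY$ from (8), and $w^2\le x\varrho_-^2/4$. They give
$$\hat b\ge Y(x\varrho-w^2)\ge\tfrac34Yx\varrho_-(x)\ge TY/2,$$
because $x\varrho_-(x)$ is increasing. This proves (11).

By (11), in the same region,
$$\mathcal L\varrho^{-1/\varepsilon}=\varrho^{-1/\varepsilon-1}\big(\kappa(1+\varepsilon)a/\varrho-\hat b\big)\le0 .$$
Put $\eta=\varrho_-^{1/\varepsilon}$ and, with $\chi$ as in Lemma 6,
$$\phi=\eta(x)\,\varrho^{-1/\varepsilon}\chi(w)+C\int_x^\infty\eta .$$
On $-1\le w\le0$ we have $\hat b\ge0$ and $a\le1$, and $\varrho^{-1/\varepsilon}\chi$ is nonincreasing with bounded second derivative. So for suitable $C$, $\mathcal L\phi\le0$ on all of $\{x\ge T,\ \varrho\ge\varrho_-\}$. Also $\phi\ge1$ on the curve $\varrho=\varrho_-$.

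Starting from $w\ge0$, the diffusion therefore reaches this curve with probability at most
$$C\int_T^\infty\eta\le C\,\eta(T)^{1/2}\int_0^\infty(1+\sqrt x/16)^{-4}dx\le Ce^{-\sqrt T/8}\le\varepsilon^3 .$$
On the complementary event, $(1-z)^{-1}=1+1/r$ grows at most polynomially in $x$, while $y$ decays exponentially. By (2) and Proposition 5(i),
$$1-U\le(1-z)^{-\theta n_2}\,\mathbb P(\lambda_1>1-y).$$
For fixed parameters the last probability is $O(y^{\theta(d+1)})$. So $U\to1$ along such paths as $x\to\infty$. The martingale property finishes the proof. ∎

**Lemma 10.** The probability that $-1/\varepsilon<w<1$ throughout $[T,2T]$ is at most $Ce^{-cT}$.

*Proof.* In this strip, (9) gives $a\le2$ and $\hat b=x-w^2+O(\varepsilon T(1+|w|))$. Put $s=w+\sqrt x$. Then $x-w^2=s(\sqrt x-w)$ and $\sqrt x-w\ge(\sqrt T+|s|)/4$. Moreover $a\ge\frac12$ when $|s|\le1$.

For $f=(1+s^2)^{-1/2}$ we get, uniformly in the strip as $N\to\infty$,
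$$\begin{aligned}\mathcal Lf&\le-\frac{s^2(\sqrt T+|s|)}{4(1+s^2)^{3/2}}+\frac{\kappa a\,(2s^2-1)}{(1+s^2)^{5/2}}+o(1)\\&\le-\frac{|s|^3}{4(1+s^2)^{3/2}}-\frac{\kappa a}{(1+s^2)^{5/2}}+o(1)\le-c .\end{aligned}$$
Since $0\le f\le1$, from any starting point the diffusion stays in the strip for time $2/c$ with probability at most $\frac12$. Iterate using the Markov property. ∎

We prove (1) by induction on $k$. First,
$$U\approx V\qquad\text{on }\{z=1,\ |x|\le2T\}.\tag{12}$$
For $k=1$ we have $U=0$ and $V\approx0$ there. For $k\ge2$, Proposition 5(iii), the induction hypothesis, and Lemmas 8 and 7 give
$$U|_{z=1}=\mathbb P\Big(Z'_{k-1}\le\frac{\mu-\mu'+\sigma x}{\sigma'}\Big)\approx\Phi_{k-1}(x+\varepsilon)\approx V|_{z=1}.$$

Let $|t|\le T$, and start the diffusion from $z=0$ at time $t$. Stop it at the first of the following events.

1. It hits $z=1$. Then $U-V\approx0$ by (12).
2. Both $x\ge T$ and $w\ge1$ hold. Then $W\ge0$ and $\xi\ge T$, so $U\approx1\approx V$ by Lemmas 9 and 6(ii).
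3. Time reaches $2T$ without 1 or 2 occurring. By Lemma 10 this has probability $O(\varepsilon^3)$, and $U,V$ are bounded.

The elapsed time is at most $3T$, $U$ is a martingale, and $\mathcal LV\approx0$. Itô's formula therefore gives $U-V\approx0$ at the starting point. By Lemma 7,
$$\mathbb P(Z_k\le t)\approx\Phi_k(t)\qquad(|t|\le T).$$
For $|t|>T$ the same estimate follows from the monotonicity of the left side and Lemma 6(ii),(iii). Since $\varepsilon^3\asymp1/N$, this is (1). ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* The upper bound follows from (1) and Lemma 6(iii).

The functions $F_k'$, $tF_k'$, $t^2F_k'$, $F_k''$ are linearly independent. Otherwise $F_k'$ would be the exponential of a polynomial of degree at most $3$. Being integrable, it would be a Gaussian density, contradicting Lemma 6(iii).

Now compare $\mathbb P(Z_k\le t)$ with $F_k((1+\alpha)t+\alpha')$, where $\alpha>-1$. If $|\alpha|+|\alpha'|$ is bounded away from zero, so is the sup distance for large $N$. If $|\alpha|+|\alpha'|$ is small, then (1), Taylor's formula and linear independence bound the distance below by
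$$c\,(|\alpha|+|\alpha'|+|B|)-C(|\alpha|+|\alpha'|)^2-C(\log N)^C/N .$$
Since $|B|\ge\varepsilon^2/(10\beta)$, this is at least $cN^{-2/3}$. ∎

*Proof of Corollary 3.* The joint densities show the following convergences in law, for fixed $n$.

* As $n_2\to\infty$, the points $n_2\lambda_i$ converge to the Laguerre ensemble with $n'=n_1$.
* As $n_1\to\infty$, the points $n_1(1-\lambda_i)$ converge to the Laguerre ensemble with $n'=n_2$.
* As $n'\to\infty$, the points $(x_i-n')/\sqrt{n'}$ converge to the Gaussian ensemble.

The Bessel process is the limit $n\to\infty$ of the Laguerre lower edge with $d$ fixed. In each case the normalization and the $\rho_i$ converge to the values in the table, by the formulas of Section 4.1. The constant in (1) is uniform and $\Phi_k$ is continuous, so (1) passes to the limit. ∎

## 7. Proof of Theorem 4

Theorem 1 gives convergence of each marginal. By passing to subsequences, we may assume that $\liminf d/n>0$ or that $d/n\to0$.

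In the first case, [HM] gives joint convergence under a different increasing rescaling. Copulas are invariant under increasing maps and the limiting marginals are continuous, so the theorem follows.

Assume now $d/n\to0$. By (7), $\varepsilon^3\sim2/d$, $\sigma\sim\varepsilon^2$ and $y_0\to0$. Hence
$$Y_i:=\varepsilon^{-2}\big((1-\lambda_i)/y_0-1\big)=-Z_i+o_{\mathbb P}(1).$$
Because the marginals converge, a one-sided variational bound, as in [RRV], will suffice.

**The matrix model.** We use the bidiagonal model of Killip–Nenciu and Sutton ([HM, Theorem 2], with $n_1$ and $n_2$ exchanged). Take independent variables
$$P_j\sim\mathrm{Beta}\big(\theta(n_2-j),\theta(n_1-j)\big)\quad(0\le j<n),$$
$$\tilde P_j\sim\mathrm{Beta}\big(\theta(n-j),\theta(n_1+d+1-j)\big)\quad(1\le j<n),$$
and put $\tilde P_0=\tilde P_n=0$. The numbers $1-\lambda_i$ are distributed as the eigenvalues of the quadratic form
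$$\mathcal Q(v)=\sum_{j=0}^{n-1}\alpha_j\big(v_j-e^{-\Theta_j}v_{j+1}\big)^2,\qquad\alpha_j=P_j(1-\tilde P_j),\quad e^{-2\Theta_j}=\frac{(1-P_j)\tilde P_{j+1}}{\alpha_j}.$$

Let $H=1/n+1/n_1$ and $\Delta=H/\varepsilon^2$. Then $\Delta=o(\varepsilon)$ and $n^{-1/2}\asymp\varepsilon\sqrt\Delta$. Fix $K$ and consider $1\le j\le K/\Delta$. Here $j=O(n\varepsilon^2)$, so all Beta parameters are at least $cn$. The digamma asymptotics give
$$\vartheta_j:=\mathbb E\Theta_j=\tfrac12\log\Big[\Big(1+\frac d{n-j}\Big)\Big(1+\frac d{n_1-j}\Big)\Big]+O(1/n).$$
Therefore $\Delta/(e^{\vartheta_j}-1)=\tilde\varepsilon\,(1+O(\varepsilon^2))$ for some $\tilde\varepsilon\sim\varepsilon$ independent of $j$. Moreover,
$$\begin{aligned}(1-e^{-\vartheta_j})^2\,\mathbb E\alpha_j&=\frac{d^2\,(1+O(1/d))}{\big(\sqrt{(n+d-j)(n_1+d-j)}+\sqrt{(n-j)(n_1-j)}\big)^2}\\&=y_0\big(1+\varepsilon^2j\Delta+o(\varepsilon^2)\big).\end{aligned}$$

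**The noise.** Put $G_j=\sum_{1\le i<j}(\Theta_i-\vartheta_i)$, and write
$$\Theta_i=\tfrac12\big(\operatorname{logit}P_i-\operatorname{logit}\tilde P_{i+1}\big)+\tfrac12\log\frac{1-\tilde P_i}{1-\tilde P_{i+1}} .$$
The first terms are independent, with variance $\sim H/\beta$ and fourth central moment $O(n^{-2})$. The second terms telescope. By a fourth-moment bound, their centered sums are uniformly $O_{\mathbb P}(n^{-1/2}\Delta^{-1/4})=o_{\mathbb P}(\varepsilon)$. The invariance principle gives
$$\varepsilon^{-1}G_{\lfloor x/\Delta\rfloor}\Rightarrow\mathcal B_x/\sqrt\beta\quad\text{locally uniformly.}$$

**Test vectors.** For $f\in C_c^\infty(0,K)$ take $v_j=e^{G_j}f(j\Delta)$. Such exponential weights also underlie the hard-edge analysis of [RR]. Since $\Delta=o(\varepsilon)$,
$$v_j-e^{-\Theta_j}v_{j+1}=e^{G_j}(1-e^{-\vartheta_j})\big[(f-\tilde\varepsilon f')(j\Delta)+o(\varepsilon^2)\big].$$
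With $\eta_j=\alpha_j/\mathbb E\alpha_j-1$, it follows that
$$\frac{\mathcal Q(v)}{y_0}=\sum_{1\le j\le K/\Delta}(1+\eta_j)\,e^{2G_j}\Big[f^2-2\tilde\varepsilon ff'+\varepsilon^2(f'^2+xf^2)+o(\varepsilon^2)\Big]_{x=j\Delta}.$$
The brackets are deterministic. The $\eta_j$ are independent and centered, with variance $O(1/n)$, and $e^{2G_j}=1+O_{\mathbb P}(\varepsilon)$ uniformly. So the contribution of the $\eta_j$ to $\Delta\mathcal Q(v)/y_0$ is
$$O_{\mathbb P}\big(\sqrt{\Delta/n}+\varepsilon n^{-1/2}\big)=o_{\mathbb P}(\varepsilon^2).$$
Also $\Delta\sum_j(ff')(j\Delta)=O(\Delta)=o(\varepsilon)$. Thus $\Delta|v|^2\to\int f^2$ in probability and, jointly for finitely many $f$,
$$\frac\Delta{\varepsilon^2}\Big(\frac{\mathcal Q(v)}{y_0}-|v|^2\Big)\Rightarrow\int(f'^2+xf^2)-\frac4{\sqrt\beta}\int\mathcal Bff'=\langle f,\mathcal H_\beta f\rangle .\tag{13}$$

**Conclusion.** By [RRV, §2], the form of $\mathcal H_\beta$ is a.s. continuous on the completion of $C_c^\infty(0,\infty)$ in the norm $(\int f'^2+(1+x)f^2)^{1/2}$, and the $\Lambda_i$ are its min–max values.

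Apply (13) on an increasing sequence of finite-dimensional subspaces of $C_c^\infty(0,\infty)$ with dense union. A diagonal argument gives Rayleigh–Ritz values $\tilde Y_i\ge Y_i$ such that
$$(\tilde Y_1,\dots,\tilde Y_k)\Rightarrow(\Lambda_1,\dots,\Lambda_k).$$
By Theorem 1, $Y_i\Rightarrow\Lambda_i$ as well. So the nonnegative variable $\arctan\tilde Y_i-\arctan Y_i$ has mean tending to zero. By tightness, $\tilde Y_i-Y_i\to0$ in probability. Hence $(Y_1,\dots,Y_k)\Rightarrow(\Lambda_1,\dots,\Lambda_k)$. ∎
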